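\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage[round,authoryear]{natbib}
\allowdisplaybreaks
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\av}[1]{\langle #1\rangle}
\title{When Does Advertising Make Consumers Pay for Returns?\\General Tastes, Many Firms, and Finite Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A marketplace that auctions its top position also decides who pays for returned orders. Li, Wu, Yu, and Zhang (2026) show that advertising revenue rises when consumers replace the platform as the payer, assuming two firms, uniform distributions, and small costs. We prove their result for general log-concave match values and participation costs, and for any number of firms when the match density is positive at its upper endpoint. That qualification cannot be dropped. We also replace their sufficient bound on inspection costs with a sharp condition, and turn their conditional policy comparison into a ranking of joint optima. The result does not extend to all cost levels. In their model with low suitability, it holds at finite losses while sampling the second product costs less than about $0.381$ times the value of shopping, and this constant is optimal. Beyond it, advertising can move the platform from full consumer payment to paying for every return itself.
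\end{abstract}
\medskip
\noindent\textit{Keywords}: product returns; position auctions; directed search; log-concavity; cost sharing.

\section{Introduction}

A shopper who orders a coat online finds out how it fits when the parcel arrives. If the fit is acceptable but not perfect, she must decide whether to order another, knowing that one of the two will go back. A return fee makes her more willing to settle, which helps the firm listed first. The same fee makes her less willing to shop at all. A marketplace that sells its top position feels both effects.

\citet{li2026} find that the first effect prevails. Their central result is that moving return costs from the platform to consumers, at unchanged firm liability, raises the auction price of the top position. A platform with advertising revenue therefore leans toward charging consumers. Their market has two firms, uniform match values, and uniform participation costs. Inspection and return costs are close to zero, and their ratio is bounded below. The proofs use polynomial inequalities specific to the uniform distribution, and larger losses are treated by interval arithmetic on narrow parameter ranges. Does the conclusion depend on these distributions, or on there being two firms? Does it hold at every cost level?

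We first show that the mechanism is general. With two firms, it holds for smooth log-concave match values and participation costs at every policy that generates positive bids. If the match density is positive at its upper endpoint, as the uniform density is, the result holds for any number of firms: consumer payment widens the profit gap between every two adjacent positions. A three-firm example shows that the endpoint condition cannot be omitted.

These comparisons require a pure price equilibrium. We find the condition on inspection costs that is sufficient and, apart from equality, necessary for one to exist at all policies. It is automatic when the match density vanishes at the top. We also compare the policies that platforms choose when firm liability is free to vary. In the original model, advertising never lowers the consumer contribution at small costs if the commission is at most $94$ percent. It can do so at commissions near one.

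We then show that the result fails at larger costs. In the original model with low suitability or thin margins, we obtain the value of prominence in closed form and find the best possible bound on the ratio of sampling cost to shopping value. Above that bound, lost participation can outweigh the advantage of being tried first, and the policy conclusion can be completely reversed.

\paragraph{Related literature.}
The model and the question come from \citet{li2026}. We also borrow their method of continuing prices from a zero-cost market, their treatment of deviations and ties in trial order, and their revealed-preference argument. \citet{li2024} show that firm-borne return losses can make prominence unprofitable when prices are discovered through search. \citet{petrikaite2018} observes that a return cost acts like a search cost, and \citet{janssen2024} and \citet{jerath2025} study the choice between learning before and after purchase.

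Our description of demand combines the index rule of \citet{weitzman1979} with the capped-value representation of \citet{kleinberg2016}, \citet{armstrong2017}, and \citet{choi2018}. The monotonicity properties of zero-cost demand are familiar from \citet{quint2014} and \citet{zhou2017}. Participation adds a factor to profit that need not be log-concave, so uniqueness requires a separate argument. The prominence model of \citet{armstrong2009} has unobserved prices, and \citet{yueli2026} studies existence in that setting. Here prices are posted, so a firm can buy an earlier place in the trial order with a discount.

Section~\ref{sec:model} describes the market and its price equilibrium. Section~\ref{sec:payer} states the general payer result, and Section~\ref{sec:policy} applies it to the platform's choice. Section~\ref{sec:finite} treats finite losses. Section~\ref{sec:manage} discusses implications for platforms.

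\section{Model and equilibrium}\label{sec:model}

\subsection{Products and participation}
There are $n\ge2$ identical firms, indexed by display position. Each product is suitable with probability $\alpha\in(0,1]$. A suitable product has match value $v_i$ with distribution $F$ on $(0,\bar v)$, where $\bar v\le\infty$. All draws are independent. Write
\[
 G=1-\alpha+\alpha F,\qquad \bar G=1-G,\qquad g=G',\qquad \bar g=\lim_{v\uparrow\bar v}g(v).
\]
Consumers see all prices and may inspect products in any order. Inspecting product $i$ costs $s_i$ and reveals suitability. A suitable product can then be ordered, which reveals $v_i$. A consumer keeps at most one of her orders. If shopping is worth $U$, a mass $N(U)$ of consumers participate, where $N$ is the distribution function of participation costs. Put $\lambda=N'/N$.

\begin{assumption}\label{ass}
The functions $g$, $G$, and $N$ are positive, log-concave, and $C^3$ on $(0,\bar v)$. If $\bar v<\infty$, then $g$ is $C^3$ up to $\bar v$. If $\bar v=\infty$, its first three derivatives are bounded on $[1,\infty)$.
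\end{assumption}

Log-concavity of $G$ is automatic when $g$ is nonincreasing or $\alpha=1$. Thus uniform, exponential, and half-normal values are covered at every suitability level. Truncated normal and logistic values are covered when suitability is certain. Participation may be uniform, isoelastic, or complete. We call the model of \citet{li2026}, with $n=2$, $F(v)=v$, and $N(U)=U$, the \emph{uniform duopoly}.

\subsection{Return costs, profits, and advertising}
An order costs the firm $c$, and a returned order recovers $\eta$. The loss $\rho=c-\eta$ is divided into a consumer contribution $f\ge0$, a platform reimbursement $b\ge0$, and firm liability $r=\rho-f-b\ge0$. The platform takes a commission $t\in[0,1)$ on retained sales. Let $k=1-t$ and assume $0\le\eta<k\bar v$.

Let $T_i$ and $D_i$ be the probabilities that a participant inspects and keeps product $i$. Shipments per participant are $\alpha T_i$, so operating profit is
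\begin{equation}
 \Pi_i=kN(U)\pi_i,\qquad \pi_i=m_iD_i-\tau T_i,\qquad
 m_i=p_i-\frac{c-r}{k},\qquad \tau=\frac{\alpha r}{k}.\label{eq:profit}
\end{equation}
The platform announces $(f,b)$ and sells position 1 by second-price auction. A lottery assigns the other positions, and firms then set prices. With $\Gamma_i=\Pi_i-\Pi_{i+1}$, winning is worth
\[
 \Gamma=\Pi_1-\frac1{n-1}\sum_{j\ge2}\Pi_j=\sum_{i<n}\frac{n-i}{n-1}\,\Gamma_i .
\]
Firms bid their value if it is positive, so advertising revenue is $A=\max\{\Gamma,0\}$. Let $Z=N(U)\sum_ip_iD_i$ be retained sales and $\mathcal R=N(U)\sum_i(\alpha T_i-D_i)$ be total returns. A commission-only platform maximizes $P^0=tZ-b\mathcal R$. An advertising platform maximizes $P^\ad=P^0+A$.

A dot denotes the derivative $\partial_f-\partial_b$, including the response of prices. It measures a shift of payment from the platform to consumers at fixed $r$.

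\subsection{Consumer choices}
Let $q_i=p_i-f$, and write $\partial_i$ for the derivative in $q_i$. Sampling product $i$ has expected cost $\sigma_i=s_i+\alpha f$. Define its reservation value $z_i$ and the tail probability $\theta_i$ by
\[
 \int_{z_i}^{\bar v}\bar G(v)\,dv=\sigma_i,\qquad \theta_i=\bar G(z_i).
\]
The \emph{index rule} inspects products in decreasing order of $z_i-q_i$ and tries each suitable one. It stops when no remaining index exceeds both zero and the best $v_i-q_i$ found. We assume that consumers follow it, breaking ties independently of product draws.

\begin{lemma}[Consumer choices]\label{lem:consumer}
The index rule is optimal. It keeps a suitable product with the highest positive value of $\min\{v_i,z_i\}-q_i$, if there is one. If indices are positive and distinct, and $j\prec l$ means that $j$ is inspected before $l$, then
\begin{equation}
 U=\sum_l\int_{q_l}^{z_l}\bar G(v)\,T_l(q,v)\,dv,\qquad
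 T_l(q,v)=\prod_{j\prec l}G(v+q_j-q_l),\label{eq:U}
\end{equation}
with $D_i=-\partial_iU$ and $T_i=T_i(q,z_i)$.
\end{lemma}

\subsection{Price equilibrium}
Until Section~\ref{sec:finite}, we hold $\eta$ and the other primitives fixed and let $\rho$ be small, with
\[
 s_i=\alpha\xi_i\rho,\qquad 0=\xi_1<\xi_2<\dots<\xi_n .
\]
The \emph{reference market} has $\rho=0$.

\begin{lemma}[The reference market]\label{lem:reference}
The reference market has exactly one pure price equilibrium. All firms charge the same price $p_0\in(\eta/k,\bar v)$.
\end{lemma}

At that equilibrium, let $N_0$ be participation, and let $m$, $D$, $a=-\partial_iD_i$, and $e=\partial_jD_i$ for $j\ne i$ be the common margin, demand, and demand slopes. Let $K_i$ be the limit of $-\partial_i^2\Pi_i/(kN_0)$ in the reference market as prices $p_1<\dots<p_n$ approach $p_0$. Appendix~\ref{app:orders} shows that $K_i=K_n+(n-i)m\bar g^2$ and $K_n>0$. Consider the condition
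\begin{equation}
 K_i\Big(\sqrt{1+\xi_j}-\sqrt{1+\xi_i}\Big)^2>m\bar g^2\sum_{l=i}^{j-1}(2+\xi_l+\xi_j)
 \qquad\text{for all }i<j.\label{eq:E}
\end{equation}

\begin{proposition}[Price equilibrium]\label{prop:prices}
Let $\rho>0$ be sufficiently small. If \eqref{eq:E} holds, every feasible policy has a unique pure price equilibrium. Products are inspected in display order, and $p_i=p_0+O(\rho)$ uniformly over policies. If any inequality in \eqref{eq:E} is strictly reversed, there is no pure equilibrium at $(f,b)=(\rho,0)$.
\end{proposition}

The left side of \eqref{eq:E} measures the cost of the discount that would move firm $j$ ahead of firm $i$. The right side measures the sales it would capture. The condition always holds if $\bar g=0$, and otherwise holds when inspection costs rise fast enough down the list. With two firms it reads
\[
 \xi_2>\Big(1+\chi+\sqrt{\chi^2+2\chi}\Big)^2-1,\qquad \chi=m\bar g^2/K_2 .
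\]
\citet{li2026} impose $\xi_2\ge9/4$ to secure this inequality. For the suitability, commission, and recovery value of their main finite-loss example, the small-loss threshold is about $0.58$. We maintain \eqref{eq:E} in the next two sections.

\section{The payer and the value of earlier positions}\label{sec:payer}

At equal prices, the first firm's retained demand exceeds the second's by exactly $\theta_2^2$. This is the probability that either product would have ended the search. A consumer contribution raises it at rate $2\alpha g(z_2)$. The contribution also widens the gap in shipments, and it changes prices and participation. The next result accounts for all these responses.

\begin{proposition}[The payer and position values]\label{prop:payer}
Let $\rho>0$ be sufficiently small.

\textnormal{(a) The first two positions.} There is a constant $c_1>0$, independent of $\rho$ and the policy, such that $\dot\Gamma_1\ge c_1g(z_2)>0$ whenever $\Gamma_1\ge0$. Moreover, $\Gamma_1>0$ when $r=0$, and at all policies when $\xi_2$ is large enough.

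\textnormal{(b) All positions.} If $\bar g>0$, every $\dot\Gamma_i$ converges to a strictly positive limit as $\rho\to0$, uniformly over policies.

Consequently, if $n=2$ or $\bar g>0$, then
\[
 A_f-A_b>0\quad\text{at every policy with positive bids.}
\]

\textnormal{(c) The remaining case.} Let $n=3$, $\alpha=1/4$, $N(U)=U$, and $g(v)\propto1-v^d$ on $[0,1]$, with $d$ a fixed, sufficiently large integer. Then $A>0$ and $A_f-A_b<0$ at every policy with $r=0$.
\end{proposition}

Parts (a) and (b) each contain the small-loss inequality of \citet[Proposition 2]{li2026}. Log-concavity limits the extent to which repricing can offset a demand advantage. It also ensures that, once the first position is worth having, the extra return exposure grows more slowly than the sales advantage. Since part (b) signs every adjacent gap, it applies equally to a platform that sells all positions at the prices $\Pi_i-\Pi_n$.

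Lower in the list, a consumer contribution also changes the relative price sensitivity of neighboring firms. If the density falls steeply to zero just below its endpoint, this effect dominates. Part (c) shows that the total value of prominence can then decline.

\section{The optimal allocation of return costs}\label{sec:policy}

The first policy implication holds firm liability fixed.

\begin{corollary}[Conditional sharing]\label{cor:conditional}
Suppose $n=2$ or $\bar g>0$, and let $\rho$ be sufficiently small. Fix $r$, and let $f^0$ and $f^\ad$ be any optimal contributions without and with advertising. Then $f^\ad\ge f^0$, unless the auction raises nothing at either policy.
\end{corollary}

\citet{li2026} note that such a conditional comparison does not rank the contributions chosen when liability also varies. To obtain that ranking, suppose $\bar g>0$. As $\rho\to0$, the derivatives $P^0_f$, $P^0_b$, $\dot\Gamma$, and $\Gamma_b$ converge uniformly to constants, which we call $V_C$, $V_P$, $S$, and $B$. Table~\ref{tab} gives the resulting gains over firm payment.

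\begin{table}[ht]
\centering
\caption{Limiting revenue gain over firm payment, per unit of return loss}\label{tab}
\begin{tabular}{lcc}
\toprule
Payer & Without advertising & With advertising\\
\midrule
Firms & $0$ & $0$\\
Consumers & $V_C$ & $V_C+S+B$\\
Platform & $V_P$ & $V_P+B$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proposition}[Joint optima]\label{prop:joint}
Suppose $\bar g>0$, $\rho$ is sufficiently small, and bids are positive at all policies.

\textnormal{(a)} If one entry in a column of Table~\ref{tab} is strictly largest, full payment by that party is the unique optimum.

\textnormal{(b)} If $S+B>0$, then either every commission-only optimum has $f=0$, or the advertising platform uniquely chooses $(\rho,0)$. In particular, $f^\ad\ge f^0$ for every pair of joint optima.

\textnormal{(c)} In the uniform duopoly, $S+B>0$ whenever $t\le0.94$. There are uniform duopolies with $t$ near one in which the commission-only platform chooses $(\rho,0)$ and the advertising platform chooses $(0,0)$.
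\end{proposition}

Part (a) extends Proposition 3 of \citet{li2026}. Part (b) needs no strict leader, so it includes the markets in which sharing is optimal. Whenever the commission-only platform charges consumers anything, the advertising platform charges them everything.

\section{Finite return losses}\label{sec:finite}

When costs are small, so is the value of prominence, and a fall in participation has little to erode. To see what happens otherwise, return to the uniform duopoly and write $s=s_2>0$. Define
\[
 M=1+f-\frac{c-r}{k}\le1,\qquad \hat r=\frac rk,\qquad h=\sqrt{2(f+s/\alpha)} .
\]
Here $M$ is the margin at which retained demand vanishes. Call the market \emph{interior} if $M>0$ and
\begin{equation}
 w\,[(M-w)w-\hat r]=(w^2-2f-s/\alpha)(2w-M)\label{eq:w}
\end{equation}
has a root $w\in(\max\{h,M/2\},M)$. This property depends only on the \emph{cost ratios} $(f,s/\alpha,\hat r)/M^2$.

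We take $\alpha M$ to be small. This covers low suitability at fixed losses of any interior size, and thin margins at any suitability. Both prices are then close to $1+f-w$, and interiority says that both products are worth sampling. Finally, let
\[
 \Lambda(y)=2+\frac{4y^2(2y+1)}{(y^2+y+2)(3y^2+y+2)},
\]
and let $\kappa^*\approx0.381$ be the unique solution of $\kappa\Lambda(1+2\kappa)=1$ in $(0,2/5)$.

\begin{proposition}[The optimal cost bound]\label{prop:finite}
\textnormal{(a)} Fix a compact set of interior cost ratios and a number $\kappa<\kappa^*$. If $\alpha M$ is sufficiently small, there is a unique pure price equilibrium, and
\[
 A>0\quad\text{and}\quad s+\alpha f\le\kappa U
 \qquad\Longrightarrow\qquad A_f-A_b>0 .
\]
\textnormal{(b)} For every $\kappa>\kappa^*$, $\alpha\in(0,1]$, and $t\in[0,1)$, the implication fails in markets with fixed interior cost ratios and arbitrarily small $M$.
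\end{proposition}

The bound compares the cost of sampling the second product with the value of the whole shopping occasion. When it is exceeded, the policy conclusion can fail as well.

\begin{proposition}[Advertising can induce platform-paid free returns]\label{prop:reverse}
For every $\alpha\in(0,1]$ there are $t$, $\eta$, and $s$ such that the following holds for all sufficiently small $\rho>0$. Every policy has a unique pure price equilibrium with positive bids, and the unique optimal policies are
\[
 (f^0,b^0)=(\rho,0),\qquad (f^\ad,b^\ad)=(0,\rho).
\]
\end{proposition}

These markets satisfy the bound that \citet{li2026} place on the ratio of inspection cost to return loss. There is no conflict with their theorem, because $s$ does not shrink with $\rho$ here. The example shows that their small-cost hypothesis cannot be removed.

\section{Managerial implications}\label{sec:manage}

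\paragraph{Look at consumers who are close to stopping.}
At small costs, the first position gains from a return fee in proportion to the density of consumers just indifferent about another trial. The gain is weak where excellent matches thin out gradually.

\paragraph{Compare sampling costs with the value of shopping.}
A low return loss does not guarantee that a fee will raise bids. If the second listing is hard to inspect, prominence is already valuable, and the platform may do better by protecting participation.

\section{Conclusion}

At small costs, the link between advertising and consumer-paid returns rests on log-concavity rather than on uniform distributions. It extends to any number of firms when the match density is positive at the top. At larger costs it can reverse. We have found the optimal bound when $\alpha M$ is small and shown that no larger constant works at any suitability level. We have not proved that the same constant suffices when $\alpha M$ is large. Nor have we studied mixed price equilibria when \eqref{eq:E} fails.

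\clearpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix}
Appendix~\ref{app:common} proves the two lemmas and collects estimates used repeatedly. Appendices~\ref{app:prices}--\ref{app:finite} prove the remaining results in order. All estimates in $\rho$ are uniform over feasible policies. Since $g$ is log-concave, the hazard rate $g/\bar G$ is nondecreasing.

\section{Consumer choices and common calculations}\label{app:common}

\subsection{Proof of Lemma~\ref{lem:consumer}}
Payoffs are unchanged if each trial costs $f$ and the product kept yields $v_i-q_i$. A trial is chosen before $v_i$ is seen, and an inspection before suitability is seen. Every strategy therefore satisfies
\[
 \mathbb E\big[(v_i-z_i)_+\mathbf 1\{i\text{ kept}\}\big]
 \le\frac{\sigma_i}{\alpha}\Pr(i\text{ tried})
 \le f\Pr(i\text{ tried})+s_i\Pr(i\text{ inspected}).
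\]
Since $v_i=\min\{v_i,z_i\}+(v_i-z_i)_+$, no strategy earns more than the expected maximum of zero and the capped surpluses $\min\{v_i,z_i\}-q_i$ of suitable products. The index rule attains this bound. It tries every suitable product it inspects, keeps any tried product with $v_i>z_i$, and ends with the highest capped surplus.

Product $l$ is the first whose capped surplus exceeds $u\ge0$ with probability $\bar G(u+q_l)\prod_{j\prec l}G(u+q_j)$ if $u<z_l-q_l$, and zero otherwise. Summing over $l$ and integrating over $u$ gives \eqref{eq:U}. Differentiating the expected maximum gives $D_i=-\partial_iU$. Product $i$ is inspected exactly when no earlier surplus exceeds $z_i-q_i$, which gives $T_i$.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:reference}}
Every price in $(\eta/k,\bar v)$ earns positive profit, so equilibrium prices lie there.

\paragraph{Step 1: Best responses.}
Demand is the continuously differentiable function
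\[
 D_i=\int_0^\infty g(u+q_i)\prod_{j\ne i}G(u+q_j)\,du .
\]
Marginals of log-concave functions are log-concave \citep{prekopa1973}. With $a_i=-\partial_iD_i$, the ratio $\epsilon_i=a_i/D_i$ is therefore nondecreasing in $q_i$. Next, $\partial_j\log D_i$ is the mean of the nonincreasing function $(g/G)(u+q_j)$, weighted by the integrand. Raising $q_i$ multiplies the weights by a nonincreasing function of $u$, so it weakly raises this mean. Hence $\epsilon_i$ is nonincreasing in $q_j$.

The own-price derivative of log profit is $\Phi_i=1/m_i-\epsilon_i-\lambda D_i$. At a zero,
\begin{equation}
 \lambda a_i=\epsilon_i\cdot\lambda D_i\le\tfrac14(\epsilon_i+\lambda D_i)^2=\frac1{4m_i^2}.\label{eq:amgm}
\end{equation}
The derivative of $1/m_i-\lambda D_i$ there is $-1/m_i^2+\lambda a_i+\lambda'D_i^2\le-3/(4m_i^2)$. Thus $\Phi_i$ strictly decreases through every zero. Profit vanishes at both ends of the interval, so the best response is the unique zero.

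\paragraph{Step 2: Symmetric prices.}
At a common price $p$,
\[
 D=\int_p^{\bar v}gG^{n-1},\qquad e=\int_p^{\bar v}g^2G^{n-2},\qquad a=g(p)G(p)^{n-1}+(n-1)e .
\]
Hence $D'=-gG^{n-1}$, $a'=g'G^{n-1}$, and
\[
 a=\bar g+\int_p^{\bar v}(-g'/g)\,gG^{n-1}\ge-\frac{g'(p)}{g(p)}D .
\]
It follows that $(a/D)'\ge0$. By \eqref{eq:amgm}, the function $1/m-a/D-\lambda D$ has derivative at most $-1/m^2+\lambda a<0$ at each zero. It tends to $+\infty$ as $p\downarrow\eta/k$. It is negative near $\bar v$, because $a/D\ge G^{n-1}g/\bar G$ and $mg/\bar G\to\infty$. There is therefore exactly one symmetric equilibrium.

\paragraph{Step 3: Unequal prices.}
Suppose $q_1<q_2$ in equilibrium. Put $y=1-m_1/m_2\in(0,1)$ and $\mu_i=m_i\epsilon_i=1-\lambda\pi_i$. Step 1 and symmetry give $\epsilon_1\le\epsilon_2$, so $\mu_1\le(1-y)\mu_2$. Thus $\lambda>0$, $\mu_2<1$, and
\[
 \frac{\pi_1}{\pi_2}=\frac{1-\mu_1}{1-\mu_2}>1+\mu_2y .
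\]
Let $\tilde D$ be each of the two firms' demand after firm 2 lowers its price to $q_1$. Their joint demand rises, so $D_1+D_2\le2\tilde D$. Log-concavity gives $\tilde D\le D_2\exp(\mu_2y)\le D_2/(1-\mu_2y)$. Therefore
\[
 \frac{\pi_1}{\pi_2}\le(1-y)\frac{1+\mu_2y}{1-\mu_2y}\le1+\mu_2y,
\]
a contradiction.\hfill$\square$

\subsection{Profits under a fixed order}\label{app:orders}
If $\bar v<\infty$, extend $G$ past $\bar v$ as a $C^4$ function. For each order $\prec$, equations \eqref{eq:profit} and \eqref{eq:U} then define $U^\prec$, $D_i^\prec$, and $\Pi_i^\prec$ near $\mathbf p_0=(p_0,\dots,p_0)$. They are the true quantities wherever the indices follow that order. Let a subscript 0 denote the same formulas at $\rho=0$. These describe the reference market on the closed cone where prices rise along $\prec$. We have
\begin{equation}
 U^\prec=U_0^\prec-\sum_l\int_{z_l}^{\bar v}\bar G(v)\,T_l(q,v)\,dv .\label{eq:split}
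\end{equation}
The weight in the $l$th integral has mass $\sigma_l=O(\rho)$. Thus $U^\prec-U_0^\prec=O(\rho)$ in $C^4$, and $\Pi_i^\prec-\Pi_{0,i}^\prec=O(\rho)$ in $C^2$.

\paragraph{Changing the order.}
Suppose two orders differ only by an exchange of neighbors $i$ and $j$. If $\bar v=\infty$, they give the same $U_0$. Otherwise, as $q\to\mathbf p_0$,
\begin{align}
 U_0^{i\prec j}-U_0^{j\prec i}
 &=\int_{\bar v-q_j}^{\bar v-q_i}\bar G(u+q_i)\bar G(u+q_j)\prod_{l\prec i,j}G(u+q_l)\,du\nonumber\\
 &=(q_i-q_j)^3\big(\bar g^2/6+o(1)\big).\label{eq:swap}
\end{align}
The first two derivatives of this difference vanish on $q_i=q_j$, and its third derivative in $q_i$ at $\mathbf p_0$ is $\bar g^2$. Hence $K_i=K_{i+1}+m\bar g^2$. Step 1 above gives $K_n\ge3D/(4m)$.

\paragraph{The price conditions.}
For any order, minus the Jacobian of $(\Phi_i)$ at $\mathbf p_0$ is
\[
 \big[m^{-2}-\lambda(a+e)\big]I+(\partial_j\epsilon_i)_{ij}+(\lambda e-\lambda'D^2)\mathbf 1\mathbf 1^{\top}.
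\]
The first coefficient is positive by \eqref{eq:amgm} and $e<a$. The second matrix has nonpositive off-diagonal entries and common row sum $(a/D)'\ge0$. The sum of these two terms is thus strictly diagonally dominant, with a common positive row sum. A null vector of the whole matrix must then be a multiple of $\mathbf 1$. It is zero because the last coefficient is nonnegative.

For small $\rho$, the conditions $\partial_i\Pi_i^\prec=0$ therefore have a unique solution in a fixed neighborhood of $\mathbf p_0$, and it equals $\mathbf p_0+O(\rho)$. Write $q^*$ for the solution under the display order.

\paragraph{Reservation values.}
We have
\[
 z_i-z_{i+1}\ge\frac{\sigma_{i+1}-\sigma_i}{\theta_{i+1}},\qquad
 \theta_l^2=2\int_{z_l}^{\bar v}\bar Gg\le2\sigma_l\sup_{v\ge z_l}g(v).
\]
If $\bar g=0$, then $(z_i-z_{i+1})/\sqrt\rho\to\infty$. If $\bar g>0$, then $\bar v-z_l=\sqrt{2\sigma_l/\bar g}+O(\rho)$, so the gaps and $\theta_2,\dots,\theta_n$ have exact order $\sqrt\rho$. In both cases, prices within $O(\rho)$ of $\mathbf p_0$ induce the display order.

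\section{Global pricing: proof of Proposition~\ref{prop:prices}}\label{app:prices}

\paragraph{Step 1: Equilibria are near the reference prices.}
Outside an event of probability at most $\sum_i\theta_i$, no cap in Lemma~\ref{lem:consumer} binds. The caps lower utility by at most $\sum_i\sigma_i$, and $D_i\le\bar G(q_i)$ decays exponentially. Profits therefore converge uniformly to reference profits. A fixed price in $(\eta/k,\bar v)$ secures a profit bounded away from zero, so equilibrium prices are bounded. By Lemma~\ref{lem:reference}, they converge to $\mathbf p_0$. Appendix~\ref{app:orders} then shows that an equilibrium with distinct indices must be $q^*$.

\paragraph{Step 2: Indices are not tied.}
Suppose first that $\bar g=0$, and let $x=q-\mathbf p_0$ at an equilibrium. By \eqref{eq:swap}, all the functions $\Pi_{0,i}^\prec$ have the same quadratic Taylor polynomial $P_i$. True profit is $P_i(x)+o(|x|^2)+O(\rho)$. Moving to the own-price maximizer of $P_i$ is unprofitable, so $(\partial_iP_i(x))^2\le o(|x|^2)+O(\rho)$ for each $i$. Nonsingularity gives $|x|=O(\sqrt\rho)$, which is too small to produce a tie.

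Now let $\bar g>0$. By an arbitrarily small price cut, a tied firm $i$ moves to the front of its group. This changes the product kept only when $v_i\ge z_i$. If $T_i$ jumps by $\delta$, then $\pi_i$ jumps by $(m_i\theta_i-\tau)\delta$. The factor is positive for $i\ge2$, so no two such firms are tied. The same argument excludes a tie between firms 1 and $j$ if $m_1\theta_1>\tau$.

If $m_1\theta_1\le\tau$, firm 1's profit jumps by only $O(\rho^{3/2})$ when its index passes that of another firm $j$. At that point $q_1-q_j=z_1-z_j$. By \eqref{eq:split} and \eqref{eq:swap}, its right derivative exceeds its left derivative by
\[
 kN_0\big(m\bar g^2+o(1)\big)(z_1-z_j)+O(\rho),
\]
which is positive and of order $\sqrt\rho$. A price change of size $\rho^{3/4}$ in one of the two directions therefore gains at least a constant times $\rho^{5/4}$. Curvature and jumps cost only $O(\rho^{3/2})$, and any further kink is again convex. This excludes the tie.

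\paragraph{Step 3: Deviations from $q^*$.}
Uniform convergence and the uniqueness of reference best responses rule out deviations outside any fixed neighborhood of $p_0$. Inside a small one, each $\Pi_j^\prec$ is uniformly strictly concave in $q_j$ and peaks within $O(\rho)$ of $q_j^*$. Deviations that preserve the order thus lose money. To take place $i\ne j$, firm $j$ must change its price by at least $|z_i-z_j|+O(\rho)$, and the smallest such change is best.

At $q^*$, equation \eqref{eq:split} gives
\[
 D_j^\prec=D_{0,j}^\prec+\bar g\sum_{l\succ j}\sigma_l-\bar g\sum_{l\prec j}\sigma_j+o(\rho).
\]
The values of $D_{0,j}^\prec$, $U^\prec$, and $\tau T_j$ at $q^*$ differ across orders by $o(\rho)$. If $\bar g=0$, a change of order gains $o(\rho)$, while the price change costs at least a constant times $\rho$. If $\bar g>0$, moving back loses on both counts. The supremum gain from moving forward to $i<j$ is
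\[
 kN_0\Big[m\bar g\sum_{l=i}^{j-1}(\sigma_l+\sigma_j)-\frac{K_i}{\bar g}\big(\sqrt{\sigma_j}-\sqrt{\sigma_i}\big)^2\Big]+o(\rho).
\]
The bracket increases in $f$. At $f=\rho$ we have $\sigma_l=\alpha\rho(1+\xi_l)$, so the bracket is a negative multiple of $\rho$ under \eqref{eq:E}. It is a positive multiple if the inequality is reversed, and then the only candidate equilibrium fails.\hfill$\square$

\section{Positions and advertising}\label{app:payer}

\subsection{Proof of Proposition~\ref{prop:payer}}

\paragraph{Step 1: Comparing two neighbors.}
For positions $i$ and $i+1$, let $X=D_i-D_{i+1}$, $Y=\pi_i-\pi_{i+1}$, and $\Delta=q_i-q_{i+1}$. Write $\av{\cdot}$ for the average over the two firms. The price condition is $D_i-m_ia_i-\tau\partial_iT_i-\lambda D_i\pi_i=0$. Subtracting profits and price conditions gives the exact identities
\begin{equation}
\begin{gathered}
 Y=\av mX+\av D\Delta-\tau(T_i-T_{i+1}),\\
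 (1-\lambda\av\pi)X-\lambda\av DY-\av a\Delta-\av m(a_i-a_{i+1})=\tau(\partial_iT_i-\partial_{i+1}T_{i+1}).
\end{gathered}\label{eq:pair}
\end{equation}
In the reference market, $X$ and $a_i-a_{i+1}$ vanish on the face $\Delta=0$ of the display-order cone. Their linear parts at $\mathbf p_0$ are thus $-(a+e)\Delta$ and $\gamma_i\Delta$, for some constant $\gamma_i$. Linearizing \eqref{eq:pair} leads to systems of the form
\begin{equation}
\begin{gathered}
 X=\mathsf x-(a+e)\Delta,\qquad Y=mX+D\Delta-\mathsf y,\\
 \mu X-\lambda DY-(a+m\gamma_i)\Delta=\mathsf w,
\end{gathered}\label{eq:system}
\end{equation}
where $\mu=1-\lambda mD=ma/D\in(0,1]$. The three inputs represent differences in demand, return exposure, and pricing incentives. Put
\[
 \omega=\frac{m(a+e)}D<2\mu,\qquad
 \beta_i=\mu+\mu\omega+\frac{m^2\gamma_i}D=\mu+m^2\partial_i(\epsilon_i-\epsilon_{i+1})\ge\mu .
\]
The last inequality follows from Step 1 in the proof of Lemma~\ref{lem:reference}. Eliminating $X$ gives $\beta_iD\Delta=m\mu\mathsf x-(1-\mu)Y-m\mathsf w$ and $Y=m\mathsf x+(1-\omega)D\Delta-\mathsf y$. Hence
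\begin{equation}
 Q_iY=m\big[\beta_i+\mu(1-\omega)\big]\mathsf x-\beta_i\mathsf y-m(1-\omega)\mathsf w,\label{eq:solve}
\end{equation}
where
\[
 Q_i=\beta_i+(1-\omega)(1-\mu)\ge\mu^2+(1-\mu)^2\ge\tfrac12 .
\]
In particular, \eqref{eq:system} is nonsingular. The coefficient of $\mathsf x$ is at least $m\mu(2-\omega)>0$.

\paragraph{Step 2: Price responses are bounded.}
Let $\mathcal T=\sum_lT_l$. At fixed $q$ and $r$,
\begin{equation}
 \partial_fU=-\alpha\mathcal T,\qquad \partial_fm_i=1,\qquad \partial_fz_l=-\alpha/\theta_l\quad(l\ge2).\label{eq:partial}
\end{equation}
Write $z=z_2$, $\theta=\theta_2$, $L=\theta/g(z)$, and $\ell=\tau/(L\theta)$. Monotonicity of the hazard rate makes $L$ bounded and gives $\sigma_2\le L\theta$. Therefore $\ell\le1/(k\xi_2)$, and $\tau/\theta$ is bounded. Since $T_1=1$, the price conditions have bounded partial derivatives in $f$. Thus $\dot q=O(1)$, and $\dot\Gamma_i=kN(U)\dot Y+O(|Y|)$.

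\paragraph{Step 3: Part (a).}
Take $i=1$. The terms with $l\ge3$ in \eqref{eq:U} are symmetric in $(q_1,q_2)$. The sum $W$ of the first two terms satisfies
\[
 -\partial_1W=\bar G(q_1)-\int_{q_2}^z\bar G(v)g(v+\Delta)\,dv,\qquad
 -(\partial_1+\partial_2)W=1-G(q_1)G(q_2).
\]
At $\Delta=0$ it follows that $X=\theta^2$ and $a_1=a_2$ exactly. Therefore
\[
 X=\theta^2-(a+e+o(1))\Delta,\qquad a_1-a_2=(\gamma_1+o(1))\Delta .
\]
The two coefficients are averages of second and third derivatives of $U$. They have bounded derivatives along the policy change, by \eqref{eq:split} and \eqref{eq:partial}. Also, $T_1-T_2=\bar G(z+\Delta)$ and $\partial_1T_1-\partial_2T_2=g(z+\Delta)$.

Thus $(X,Y,\Delta)$ solves \eqref{eq:system}, with coefficients perturbed by $o(1)$, for the inputs $(\theta^2,\tau\theta,\tau g(z))=\theta^2(1,\ell L,\ell)$. All three differences are $O(\theta^2)$, which is $o(g(z))$. Now differentiate \eqref{eq:pair} and the two expressions above. Terms from differentiating the coefficients are $O(\theta^2)$. Up to errors of that order, $(\dot X,\dot Y,\dot\Delta)$ solves a similarly perturbed system for the inputs
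\[
 \alpha g(z)\,(2,\ \ell L,\ \ell\zeta),\qquad \zeta=-g'(z)\theta/g(z)^2 .
\]
Here $\zeta\le1$ because the hazard rate is nondecreasing. If $\bar g=0$, then $g$ decreases near $\bar v$ and $\zeta\ge0$. If $\bar g>0$, then $\zeta\to0$. With $c_0=m[\beta_1+\mu(1-\omega)]>0$, equation \eqref{eq:solve} yields
\begin{align*}
 Q_1Y/\theta^2&=c_0-\ell\,[\beta_1L+m(1-\omega)]+o(1),\\
 Q_1\dot Y/(\alpha g(z))&=2c_0-\ell\,[\beta_1L+m(1-\omega)\zeta]+o(1).
\end{align*}
The first line is positive if $r=0$ or $\xi_2$ is large.

Suppose $Y\ge0$. The monotone ratio $L$ has a limit as $z\uparrow\bar v$. If the limit is zero, the first line gives $\ell m(1-\omega)\le c_0+o(1)$. This bound survives multiplication of the left side by $\zeta$. If the limit is positive, l'H\^opital's rule shows that the monotone function $-g'/g$ has the same limit as $g/\bar G$. Then $\zeta\to1$, and the two brackets agree up to $o(1)$. In either case the second line is at least $c_0-o(1)$, which proves (a).

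\paragraph{Step 4: Part (b).}
For any $i$, the differences in \eqref{eq:pair} are $O(\rho)$. Differentiating and using \eqref{eq:partial} shows that $(\dot X,\dot Y,\dot\Delta)$ solves \eqref{eq:system}, up to errors $O(\rho+\tau/\theta)$, with
\begin{equation}
 \mathsf x=\alpha(\partial_i-\partial_{i+1})\mathcal T,\qquad \mathsf y=0,\qquad
 \mathsf w=\alpha m(\partial_{i+1}^2-\partial_i^2)\mathcal T .\label{eq:inputs}
\end{equation}
If $\bar g>0$, the errors vanish in the limit, and
\[
 \partial_i\mathcal T\to(n+1-2i)\bar g,\qquad
 \partial_i^2\mathcal T\to(n-1)g'(\bar v)+(i-1)(i-2)\bar g^2 .
\]
Thus $\mathsf x\to2\alpha\bar g$ and $\mathsf w\to2\alpha m(i-1)\bar g^2$, and
\begin{equation}
 \dot\Gamma_i\to\frac{2kN_0\alpha\bar gm}{Q_i}\Big\{\beta_i+(1-\omega)\big[\mu-(i-1)m\bar g\big]\Big\}.\label{eq:Si}
\end{equation}
Log-concavity of $G$ gives $g\ge\bar gG$. Hence $e\ge\bar gD$ and $\mu=ma/D\ge(n-1)m\bar g$. The square bracket therefore lies in $[0,\mu]$. Since $\beta_i\ge\mu$ and $1-\omega>-1$, the limit is positive.

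\paragraph{Step 5: Part (c).}
For uniform values with $n=3$ and $\alpha=1/4$, put $x=\alpha(1-p_0)\le1/4$. Then $a=\alpha$, $e\le\alpha^2$, $D\ge3x/4$, and $U\le3x^2/(2\alpha)$. Hence $1/\mu=1+D^2/(aU)\ge11/8$ and $\omega\le10/11$. As $d\to\infty$, the symmetric price condition and its unique root converge to their uniform counterparts. So $m$ and $1-\omega$ stay bounded away from zero.

In the reference market, $a_i-a_{i+1}$ is the expectation of
\[
 g(u+q_i)G(u+q_{i+1})-g(u+q_{i+1})G(u+q_i)
\]
over the best alternative $u$ to the two products. This is nonnegative for $\Delta\le0$, so $\gamma_i\le0$. Thus $\beta_i\le3$ and $Q_i\le4$ for every $d$. After dividing \eqref{eq:solve} by $Q_i$, the coefficient of $\mathsf x$ is bounded, and that of $\mathsf w$ is negative and bounded away from zero.

Write $g=C(1-v^d)$ and $h_l=1-z_l$. For fixed $d$ we have $\sigma_l\sim Cdh_l^3/6$. Hence $h_3$ has order $\rho^{1/3}$, and
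\[
 h_2/h_3\le\big[(1+\xi_2)/(1+\xi_3)\big]^{1/3}+o(1).
\]
At $r=0$ the errors in \eqref{eq:inputs} are $O(\rho)$. Up to $o(h_3)$, the inputs are
\begin{align*}
 i=1:&\quad \mathsf x=2\alpha Cdh_2, && \mathsf w=0,\\
 i=2:&\quad \mathsf x=\alpha Cd(3h_3-h_2), && \mathsf w=\alpha mCd(d-1)(h_3-h_2).
\end{align*}
The last input is the leading term of $\alpha m[g'(z_3)-g'(z_2)]$. It dominates for large $d$, so $\dot\Gamma=\dot\Gamma_1+\dot\Gamma_2/2<0$.

Finally, $\Gamma_1>0$ by (a). By \eqref{eq:split}, the inputs for the level of the second gap are $\mathsf x=o(\rho)$, $\mathsf y=0$, and $\mathsf w=-mCd(\sigma_3-\sigma_2)+o(\rho)$. Hence $\Gamma_2>0$, and bids are positive.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:conditional}}
At fixed $r$, Proposition~\ref{prop:payer} makes $A$ nondecreasing in $f$ and strictly increasing where positive. Adding the two platforms' optimality inequalities gives $A(f^\ad)\ge A(f^0)$. If $f^\ad<f^0$, both values must be zero.\hfill$\square$

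\section{The joint allocation: proof of Proposition~\ref{prop:joint}}

When $\bar g>0$, we have $\rho/\theta_2\to0$. By \eqref{eq:split} and \eqref{eq:partial}, the partial derivatives of the price conditions and of both objectives converge uniformly to constants. The same holds for the total policy derivatives. A change in $b$ at fixed $f$ lowers all margins equally and lowers $\tau$ at rate $\alpha/k$. Its limiting inputs in \eqref{eq:system} are $(0,0,-\alpha\bar g/k)$, so
\begin{equation}
 \partial_b\Gamma_i\to N_0\alpha\bar gm(1-\omega)/Q_i .\label{eq:Bi}
\end{equation}

\paragraph{Parts (a) and (b).}
For small $\rho$, moving payment to a party with a strictly larger table entry raises profit at every policy. This proves (a). It also shows that every commission-only optimum has $f=0$ if $V_C<\max\{0,V_P\}$. Otherwise, $S>0$ and $S+B>0$ make the consumer entry strictly largest in the advertising column. This proves (b).

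\paragraph{Part (c).}
In the uniform duopoly, put $x=\alpha(1-p_0)$. \citet[Appendix A.2]{li2026} show that $x<5/7$ and that
\[
 \frac{x(5x^2-26x+36)}{3x^2-16x+24}=\alpha(1-\eta/k).
\]
Here $\gamma_1=-\alpha^2$, $\omega=\mu(1+x)$, $D<1/2$, and $1/\mu=1+(1-x/2)^2/(1-x/3)>1.54$. Equations \eqref{eq:Si} and \eqref{eq:Bi} give
\[
 -\frac{kB}S=\frac{1+x-1/\mu}{2(2-\mu D)}<0.06 .
\]
Hence $S+B>0$ when $k\ge0.06$.

For the reversal, take $\alpha=1$ and $x\in[0.68,0.69]$. Each such $x$ arises from some $\eta/k\in(0,1)$. On this interval $B$ is negative and independent of $k$, while $S=O(k)$. \citet[Lemma 4 and Appendix D]{li2026} show that the limit of $kZ_b$ is a positive continuous function of $x$ times
\[
 \frac{5x^2-20x+18}{(2x-3)(3x-8)}-x .
\]
This expression is positive at $0.68$ and negative at $0.69$. The limit of $\dot Z$ depends only on $x$. For small $k$, we can therefore choose $x$ so that $V_C=\lim t(\dot Z+Z_b)$ lies in $(0,-S-B)$. Take $\xi_2\ge\max\{9/4,1/(4k)\}$, which ensures positive bids by their Lemma 2. Their Proposition 4 states that neither platform reimburses when $D/\alpha\ge2/5$, as is the case here. On $b=0$, the signs of $V_C$ and $V_C+S+B$ give the stated optima.\hfill$\square$

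\section{Finite return losses}\label{app:finite}

\subsection{Proof of Proposition~\ref{prop:finite}}

\paragraph{Step 1: Prices.}
Put $w_i=1-q_i$, $h_1=\sqrt{2f}$, and $h_2=h$, so that firm $i$'s index is $w_i-h_i$. A choice $w_i\ge M$ earns no positive profit, and $w_i<h_i$ attracts no orders. By \eqref{eq:U}, the normalized profit $\Pi_i/(k\alpha^2M^4)$ depends only on $(w_1,w_2)/M$, the cost ratios, and $\alpha M$. For $w_i\in(h_i,M]$ it is uniformly within $O(\alpha M)$ of $V\pi(w_i)/M^4$, where
\[
 V=\tfrac12\sum_j\big(\max\{w_j,h_j\}^2-h_j^2\big),\qquad \pi(w_i)=(M-w_i)w_i-\hat r .
\]
At $w_i=h_i$, any positive profit is at most the limit from above.

Consider the limit game with payoffs $V\pi(w_i)$ on $[h_i,M]$. The function $\psi(u)=u\pi(u)/(2u-M)$ strictly decreases where $u>M/2$ and $\pi(u)>0$. Wherever $\pi(w_i)>0$, marginal profit is positive for $w_i\le M/2$ and otherwise has the sign of $\psi(w_i)-V$. The root $w$ of \eqref{eq:w} is therefore the unique best response to itself.

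In any equilibrium of the limit game profits are positive, and $\psi(w_i)\le V$, with equality unless $w_i=h_i$. If $V>\psi(w)$, both $w_i$ are below $w$, which forces $V<\psi(w)$. If $V\le\psi(w)$, both are at least $w$, which forces $w_1=w_2=w$. Thus the limit equilibrium is unique. At this point write
\begin{gather*}
 m=M-w,\qquad \mu=m/w,\qquad \nu=1-\mu=\pi/V,\qquad y=w^2/V>1,\\
 Q=2+\nu(y-1),\qquad R=2+\nu(3y-1).
\end{gather*}
Since $\pi\le mw$, we have $\nu\le\mu y$, with equality when $r=0$.

The Jacobian of the limit price conditions is symmetric, with eigenvalues $-VQ$ and $-VR$. Near $(w,w)$ the order is fixed, because $h_1<h_2$, and profits are smooth. For small $\alpha M$ there is thus a unique nearby solution, at which each profit is locally strictly concave in own price. Uniform convergence excludes distant deviations and distant equilibria.

\paragraph{Step 2: The value of prominence.}
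The normalized profit gap vanishes at $\alpha M=0$. Hence $\Gamma=k\alpha^3M^5\Theta$, where $\Theta$ is smooth in $\alpha M$ and the cost ratios. Let $\mathcal A$ be $M^5$ times the value of $\Theta$ at $\alpha M=0$. Since $\dot M=\dot f=1$ and $M\le1$,
\begin{equation}
 \frac{\Gamma}{k\alpha^3M^5}=\frac{\mathcal A}{M^5}+O(\alpha M),\qquad
 \frac{\dot\Gamma}{k\alpha^3M^3}=\frac{\dot{\mathcal A}}{M^3}+O(\alpha M).\label{eq:thin}
\end{equation}
Put $\Delta=\alpha\delta$ and $Y=\alpha^2\hat Y$. To leading order $X=\alpha^2(h^2-\delta)$, and \eqref{eq:pair} becomes
\[
 \hat Y=m(h^2-\delta)+w\delta-\hat rh,\qquad \mu(h^2-\delta)-w\hat Y/V-\delta=\hat r .
\]
Solving gives
\begin{equation}
 \mathcal A=V\hat Y=\Psi h^2(1-\hat r\,\Xi),\qquad \Psi=\frac{2mV}Q,\qquad
 2\Xi=\frac{\nu}{\mu h^2}+\frac1h\Big(\frac1w+\frac1m\Big).\label{eq:A}
\end{equation}
Also $(s+\alpha f)/U\to h^2/(2V)$. By \eqref{eq:thin} and compactness, part (a) follows if $\dot{\mathcal A}/M^3>0$ whenever $\mathcal A\ge0$ and $h^2\le2\kappa V$, including in the limit $M\to0$. The estimates below are uniform in $M$. Note that $y\le1+h^2/V\le1+2\kappa<9/5$.

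\paragraph{Step 3: The factor $\Psi h^2$ increases.}
Differentiating \eqref{eq:w} gives
\begin{equation}
 x:=w\dot w=\frac{2\nu y}R+wx_1,\qquad x_1=\frac{y+1}R .\label{eq:x}
\end{equation}
Then $\dot V=2(x-1)$, $w\dot m=w-x$, $w^2\dot\nu=(1+\mu)x-w$, and $w^2\dot y=2y[x-y(x-1)]$. Substitution gives $\dot\Psi/\Psi=-\Lambda_0/V+\Lambda_1/w$, where
\begin{align*}
 \Lambda_0&=2+\frac{4\nu(1+\nu)y}{QR}-\frac{2\nu}R\Big(y-\frac\nu\mu\Big),\\
 \Lambda_1&=\frac{1-x_1}\mu+2yx_1-\frac{y-1}Q\big[(1+\mu-2\nu y)x_1-1\big].
\end{align*}
The last bracket is at most $2x_1$, while $Q\ge2$ and $1/\mu\le1+y$. Hence $\Lambda_1\ge1/\mu>0$.

For $y<3$, both $\nu/R$ and $(1+\nu)/Q$ increase in $\nu$. Since $\nu\le y/(1+y)$, we get $\Lambda_0\le\Lambda(y)$, with equality when $r=0$. The derivative $\Lambda'(y)$ has the sign of
\[
 8+28y+16y^2+14y^3-6y^4-6y^5 .
\]
This polynomial has one positive root and is positive at $9/5$. Thus $\Lambda$ increases on $[1,9/5]$, $\kappa^*$ is well defined, and
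\begin{equation}
 V\,\frac{d}{df}\log(\Psi h^2)=\frac{2V}{h^2}-\Lambda_0+\frac{w\Lambda_1}{y}
 \ge\frac1\kappa-\Lambda(1+2\kappa)>0 .\label{eq:log}
\end{equation}

\paragraph{Step 4: The factor $\Xi$ decreases.}
Let $\hat h=h/w<1$. Equation \eqref{eq:x} gives
\[
 w^2\dot\nu=\frac{2y}R\big[\nu(2-\nu)+w(1-2\nu)\big],\qquad R\ge2(1+\nu).
\]
If $\nu\le1/2$, this is at most $y\mu$, because $w\le1$. If $\nu>1/2$, it is at most $y\nu(2-\nu)/(1+\nu)<0.54y$. Since $\mu\ge1/(1+y)>5/14$, both cases give $w^2\dot\nu<\frac53y\mu$.

Differentiate $\Xi$ and use $(1-\mu^2)x-w\le\nu w^2\dot\nu$ to obtain
\[
 2\mu^2h^2w^2\,\dot\Xi\le w^2\dot\nu\,(1+\nu\hat h)-\frac{2\nu\mu}{\hat h^2}-\frac{\mu(1+\mu)}{\hat h}.
\]
We have $1/\hat h^2>5y/4$, and hence $1/\hat h>5y/6$ because $y<9/5$. The two subtracted terms sum to more than $\frac53y\mu(1+\nu)$, so $\dot\Xi<0$.

If $\mathcal A\ge0$, both terms in the product rule for \eqref{eq:A} are now nonnegative. The first is positive when $r=0$, and the second when $r>0$. This proves (a).

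\paragraph{Step 5: The constant is optimal.}
Choose $\kappa'\in(\kappa^*,\min\{\kappa,1/2\})$ and put $y=1+2\kappa^*$. For small $w$, set $V=w^2/y$ and
\begin{gather*}
 M=\frac{2+y}{1+y}\,w,\qquad \rho=f=(2\kappa^*-\kappa')V,\\
 s=2\alpha(\kappa'-\kappa^*)V,\qquad c=k(1+f-M).
\end{gather*}
These primitives are feasible, and $w$ solves \eqref{eq:w} with $r=0$. The cost ratios are interior and do not depend on $w$. Also $h^2=2\kappa'V$ and $\mathcal A>0$. The equality in \eqref{eq:log} gives
\[
 V\dot{\mathcal A}/\mathcal A=1/\kappa'-1/\kappa^*+O(w)<0 .
\]
Part (b) follows from \eqref{eq:thin}.\hfill$\square$

\subsection{Proof of Proposition~\ref{prop:reverse}}
Start at $\rho=0$, with $1-\eta/k=7w/5$ and $s=\alpha w^2/3$ for small $w$. This market is interior, with $h^2=V=2w^2/3$, $y=3/2$, $\nu=3/5$, and $R=41/10$. Since $\Lambda(3/2)>2$, equation \eqref{eq:thin} and the equality in \eqref{eq:log} give $\Gamma>0$ and $\dot\Gamma<0$.

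To leading order, $Z=2\alpha^2Vw$ and $\mathcal R=2\alpha^2V$. The smoothness in Step 1 allows us to differentiate this expansion of $Z$. Equation \eqref{eq:w} gives $w\dot w=18/41+O(w)$ and $kww_b=y/R+O(w)=15/41+O(w)$. Therefore
\[
 \dot Z=-\tfrac{68}{41}\alpha^2w+O(w^2),\qquad
 kZ_b=\tfrac{80}{41}\alpha^2w+O(w^2),\qquad \Gamma_b=O(w^3).
\]
With $\eta/k$ held fixed, none of $\dot Z$, $kZ_b$, $\Gamma_b$, $\dot\Gamma/k$, and $\mathcal R$ depends on $t$.

The derivative $\dot P^0=t\dot Z+\mathcal R$ vanishes at a commission $t^*$ of order $w$. At that commission,
\[
 P^0_b=t^*Z_b-\mathcal R=\big(\tfrac{3}{17}+O(w)\big)\mathcal R,
\]
which is positive and of order $w^2$. Hence $P^\ad_b>0$ as well. Fix a small $w$ and take $t$ slightly below $t^*$, so that $0<\dot P^0<-\dot\Gamma$. Then
\[
 P_b^0>0,\qquad P_b^\ad>0,\qquad \dot P^0>0,\qquad \dot P^\ad<0 .
\]
For small $\rho>0$, equilibrium uniqueness, positive bids, and these four signs persist at every feasible policy. The first two signs place both optima on $f+b=\rho$. The last two select $(\rho,0)$ without advertising and $(0,\rho)$ with it.\hfill$\square$

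\end{document}
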